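\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\La}{\Lambda}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Cl}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\bs}{\bar\sigma}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Wetting thresholds and the set of one-sided discontinuities\\ for Dyson models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Ising chains with couplings $|i-j|^{-\alpha}$, $1<\alpha\le 2$, at any temperature below the critical one, and ask at which pasts the conditional law of the next spin is essentially discontinuous. For $\alpha=2$ we find this set exactly, through the convergence of an explicit series. For every $\alpha$ we find the density of the past at which continuity sets in. It is the spontaneous magnetization $m$ if $\alpha<2$, and $m-1/(2\beta m)$ if $\alpha=2$. Both results come from locating a wetting transition on the half-line, without low-temperature expansions.
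\end{abstract}

\section{Introduction}

The ferromagnetic Ising chain with couplings $|i-j|^{-\alpha}$ orders at low temperature when $1<\alpha\le2$ \cite{Dys,FS}. It is the standard test case for comparing Gibbs measures, whose two-sided conditional probabilities are continuous, with $g$-measures, whose one-sided conditional probabilities are continuous \cite{FM,FGM}. Bissacot, Endo, van Enter and Le Ny \cite{BEEL} proved that, for $3-\log_2 3<\alpha<2$ and at sufficiently low temperature, the law of a spin given its past is essentially discontinuous at the alternating past. These Gibbs measures are therefore not $g$-measures. Their proof uses the interface expansion of \cite{CMPR}. It leaves open the other exponents, in particular $\alpha=2$, and the temperatures closer to the critical one.

Several later results bear on this question. Johansson, \"Oberg and Pollicott \cite{JOP} obtained the $g$-measure property above the critical temperature for $\alpha>3/2$. Berger, Johansson and \"Oberg \cite{BJO} showed that the half-line and the line have the same critical temperature when $\alpha<2$. On the line, the low-temperature transition is known to survive a small field decaying like $|i|^{1-\alpha}$ \cite{BEEKR,ABCW}, which is the decay of the field created by a past. For $\alpha=2$, Bhattacharya \cite{Bha} proved that the inequality $2\beta m^2\ge1$ of \cite{ACCN} is an equality at the critical point.

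In this paper we describe \emph{which} pasts are points of discontinuity, at every temperature below the critical one. A past acts on the future as a wall. It is a point of continuity exactly when the wall is wet, in the sense that the phase imposed at infinity has no influence near the origin. For $\alpha=2$ we decide this for every past. The criterion is the convergence of the sum, over all positions, of the weight of a single interface. For $\alpha<2$ energy dominates entropy, and we find the exact critical density of the past. The theorem of \cite{BEEL} concerns one past of density zero, and it follows for all $1<\alpha\le2$ and all subcritical temperatures.

The proofs adapt several known ideas. The link between discontinuities and phase transitions of constrained systems is taken from \cite{FP,BEEL}. That a weak boundary field selects the plus phase is shown by an analyticity argument going back to \cite{MMP,FrP}; it was used in \cite{Bod} to control free boundary conditions. We integrate Lebowitz's inequality over the temperature as in \cite{LP}. We also use the cut argument of \cite{AN}, the spin-flip argument of \cite{Tho}, and a refinement of the renormalization of \cite{DGT}. The closest precursor of Section 3 is \cite{Bha}, where the Lee--Yang theorem also plays a role. There, large free intervals are shown to contain a cluster of density close to $m$, along a subsequence and without a rate. We need polynomial rates and the sharp exponent, and we prove them directly.

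\medskip
{\bf Warning:} Our classification covers all pasts only for $\alpha=2$. For $\alpha<2$ it covers the pasts whose averages stay, in absolute value, asymptotically below $m$ or asymptotically above $m$.

\section{Definitions, notation and main result}

\subsection{Dyson models}

Fix $1<\alpha\le2$. Let $J(n)=n^{-\alpha}$ for $n\ge2$, and let $J(1)\ge1$ be arbitrary. Put $J_{ij}=J(|i-j|)$ and $J(U,V)=\sum_{i\in U,j\in V}J_{ij}$. The formal Hamiltonian on $\{-1,+1\}^\Z$ is
$$-\sum_{i<j}J_{ij}\sigma_i\sigma_j ,$$
each pair being counted once. Let $\mu^+$ be the plus phase, $m(\beta)=\mu^+[\sigma_0]$, and $\beta_c=\inf\{\beta:m(\beta)>0\}$. Throughout the paper,
$$\beta>\beta_c,\qquad m=m(\beta)\in(0,1),\qquad \theta=2\beta m^2 .$$

Intervals are intervals of integers, $\N=\{0,1,\dots\}$ and $\La_L=[0,L)$. We write $\bs_I$ for the average of the spins in $I$, and $\bs=\bs_{\La_L}$. Let $\mu_L^f$ be the measure on $\{-1,+1\}^{\La_L}$ with weight $\exp(\beta\sum_{i<j}J_{ij}\sigma_i\sigma_j+\beta f\cdot\sigma)$. Plus spins to the left and to the right of $\La_L$ create the fields
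$$a_i=\sum_{n>i}J(n),\qquad b_i=a_{L-1-i},\qquad\text{each of total mass}\quad A_L=\sum_{i<L}a_i .$$
We have $A_L\asymp L^{2-\alpha}$ for $\alpha<2$, and $\log L\le A_L\le\log L+C$ for $\alpha=2$. Positive constants $c,C$ may change from line to line.

For a field $h$ on $\N$, the limits $\nu_h^\pm=\lim_L\mu_L^{h\pm b}$ are the largest and the smallest Gibbs measure of the half-line in that field. A \emph{past} $\omega=(\omega_{-k})_{k\ge1}$ creates the field
$$h_i(\omega)=\sum_{k\ge1}J(i+k)\,\omega_{-k},\qquad i\in\N .$$
We put $\rho_n(\omega)=\frac1n\sum_{k\le n}\omega_{-k}$. The limit of $\rho_n(\omega)$, when it exists, is the \emph{density} of $\omega$.

\subsection{Gibbs measures, $g$-measures and the main result}

For a Gibbs measure $\mu$ on $\Z$, let $g_\mu=\mu[\sigma_0=+1\,|\,\F_{<0}]$.

\begin{definition}
The \emph{essential oscillation} of $g_\mu$ at $\omega$ is the limit, as $n\to\infty$, of $\operatorname{ess\,sup}g_\mu-\operatorname{ess\,inf}g_\mu$ over the pasts that agree with $\omega$ on $[-n,-1]$. If it is positive, $\omega$ is a point of \emph{essential discontinuity}. We denote the set of these points by $\D$.
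\end{definition}

If $\mu$ is a $g$-measure, then $g_\mu$ has a continuous version and $\D$ is empty. The next lemma shows that $\D$ does not depend on $\mu$.

\begin{lemma}\label{key}
Let $g^\pm(\omega)=\nu^\pm_{h(\omega)}[\sigma_0=+1]$. For every Gibbs measure $\mu$, the essential oscillation of $g_\mu$ at $\omega$ equals $g^+(\omega)-g^-(\omega)$. In particular, $\omega\in\D$ if and only if $\nu^+_{h(\omega)}\ne\nu^-_{h(\omega)}$.
\end{lemma}

Our main result solves this half-line problem.

\begin{theorem}\label{main}
Let $\beta>\beta_c$, and let $\mu$ be any Gibbs measure of the Dyson model.
\begin{enumerate}
\item[(a)] If $\alpha=2$, a past $\omega$ belongs to $\D$ if and only if
\begin{equation}\label{test}
\sum_{n\ge1}n^{-2\beta m^2}\exp\Big(2\beta m\,\Big|\sum_{k=1}^n\frac{\omega_{-k}}k\Big|\Big)<\infty .
\end{equation}
\item[(b)] If $1<\alpha<2$, then $\omega\in\D$ when $\limsup_n|\rho_n(\omega)|<m$, and $\omega\notin\D$ when $\liminf_n|\rho_n(\omega)|>m$.
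\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
Let $\beta>\beta_c$. Put $\rho_c=m$ if $\alpha<2$, and $\rho_c=m-\frac1{2\beta m}$ if $\alpha=2$. Then $\rho_c>0$. A past of density $\rho$ belongs to $\D$ if $|\rho|<\rho_c$, and does not if $|\rho|>\rho_c$. Both cases occur at density $\rho_c$. In particular, $\D$ contains the alternating past and almost every sequence of fair coin tosses, and no Gibbs measure is a $g$-measure.
\end{corollary}

{\bf Remark 1:} The $n$-th term of (\ref{test}) is the weight of an interface at distance $n$ from the wall. Its first factor is the cost of the interface, and its second is the gain in field energy. The shift $1/(2\beta m)$ in $\rho_c$ comes from the sum over $n$, so it measures the entropic repulsion exactly.

\smallskip
{\bf Remark 2:} For $\alpha=2$, a periodic past of density $\rho$ belongs to $\D$ if and only if $|\rho|<\rho_c$. The same holds for almost every i.i.d.\ past of mean $\rho$. Indeed, in both cases $\sum_k(\omega_{-k}-\rho)/k$ converges. By \cite{Bha}, $\rho_c$ tends to zero as $\beta\downarrow\beta_c$, although $m$ does not.

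\subsection{Boundary fields}

We use the FKG, GKS and GHS inequalities freely, and the general theory of Gibbs measures \cite{FV,Geo}. We also use the following three results.

\begin{itemize}
\item \emph{Lee--Yang} \cite{LY}. The partition function of a finite pair ferromagnet does not vanish when all fields have positive real part.
\item \emph{Lebowitz} \cite{Leb}. Let $G$ and $G'$ be the two-point functions of finite systems with weights $\exp\sum_AK_A\sigma_A$ and $\exp\sum_AK'_A\sigma_A$, where $|K'_A|\le K_A$. Then, for all sites $i,j,x$,
\begin{equation}\label{leb}
G_{ij}-G'_{ij}\ge|G_{xi}G'_{xj}-G_{xj}G'_{xi}| .
\end{equation}
\item \emph{Raoufi} \cite[Corollary 1]{Rao}. The function $m(\cdot)$ is continuous on $(\beta_c,\infty)$.
\end{itemize}

The measures $\nu_h^\pm$ are tail trivial. Hence they are equal or mutually singular, and their conditional expectations given $\F_{\ge x}$ converge almost surely to the unconditional ones as $x\to\infty$. They are equal as soon as $\nu_h^+[\sigma_0]=\nu_h^-[\sigma_0]$. To see this, couple them monotonically and note that the conditional mean of $\sigma_0$ is strictly increasing in every other spin. A summable change of $h$ multiplies both measures by the same positive continuous function, up to normalization, so it does not affect their equality.

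In finite volume,
\begin{equation}\label{comp}
\mu_L^f\le e^{2\beta\|f-f'\|_1}\,\mu_L^{f'} .
\end{equation}
By \emph{summation by parts} we usually mean the following: if $w\ge0$ is non-increasing and the partial sums of $u$ are at most those of $v$, then $w\cdot u\le w\cdot v$.

Call a measure \emph{admissible} if its conditional law in each finite interval $I$, given the other spins, is a translate of some $\mu_{|I|}^f$ with $|f|\le a+b$. Examples are $\mu^+$, the measures $\mu_L^f$ with $|f|\le a+b$, and all half-line Gibbs measures with $|h|\le a$. Let $m_\ell=\mu_\ell^{a+b}[\bs]$, so that $m_\ell\to m$.

\begin{lemma}\label{upper}
If $P$ is admissible, $\ell\le|I|$ and $t>0$, then
$$P\big[\,|\bs_I|>m_\ell+t+\ell/|I|\,\big]\le2e^{-t^2\lfloor|I|/\ell\rfloor/2}.$$
\end{lemma}

\begin{proof}
Cut $I$ into $\lfloor|I|/\ell\rfloor$ intervals of length $\ell$ and a remainder. By FKG, the average over each of them has conditional mean in $[-m_\ell,m_\ell]$, given all other spins. Apply the Azuma--Hoeffding inequality.
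\end{proof}

\begin{lemma}\label{weak}
Let $\lambda>0$. Then $\mu_L^{\lambda(a+b)}[\sigma_i]\to m$ as $\min(i,L-i)\to\infty$. If $0\le h\le a$, then $\mu_L^{h+\lambda b}[\sigma_0]\to\nu_h^+[\sigma_0]$ as $L\to\infty$.
\end{lemma}

\begin{proof}
Let $F(\lambda)$ be either magnetization. For $\lambda\in[1,2]$ it is at least the claimed limit, by FKG. For the opposite bound, freeze to $+1$ all spins at distance more than $n$ from the observed site. The excess field, $(\lambda-1)(a+b)$ or $(\lambda-1)b$, tends to zero on the remaining window. Letting $n\to\infty$ afterwards proves the claim for $\lambda\in[1,2]$.

By the Lee--Yang theorem, $F$ is analytic for $\operatorname{Re}\lambda>0$. Adding a field $z$ with $\operatorname{Re}z>0$ at the observed site shows that $\cosh\beta z+F\sinh\beta z\ne0$. So $F$ omits the disc $|w+3|<1$. Vitali's theorem, applied to $1/(F+3)$, extends the convergence to all $\lambda>0$.
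\end{proof}

\section{Interfaces in the inverse-square model}

In this section $\alpha=2$. We show that a free interval of length $L$ contains a macroscopic interface with probability $O(L^{1-\theta})$.

We use the Edwards--Sokal coupling. Given the spins, open each pair $\{i,j\}$ with $\sigma_i=\sigma_j$ independently, with probability $1-e^{-2\beta J_{ij}}$. The joint law keeps the name of the spin measure. Under $\mu_L^0$ the edges have the free FK law $\phi_L$, and given the edges the clusters carry independent fair signs. A \emph{cluster of $Q$} is a component formed by the open edges inside the interval $Q$. Let $\Cl(Q)$ be the largest one, with a fixed rule for ties. We recall three standard facts \cite{Gri}.

\begin{itemize}
\item[(F1)] The law $\phi_L$ increases stochastically with $\beta$.
\item[(F2)] In a non-negative field, decreasing events for the edges inside disjoint intervals have joint probability at most the product of their probabilities under the free laws of those intervals. This passes to infinite-volume limits.
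\item[(F3)] In an FK model, condition on all edges except those between two disjoint sets $U,V$. All the latter are closed with probability at least $e^{-2\beta J(U,V)}$. If each of $U,V$ lies in one cluster of the given edges, this probability is at most $2e^{-2\beta J(U,V)}$, since the number of clusters can then change by at most one.
\end{itemize}

Put $M_Q=|Q|^{-1}\big(|\Cl(Q)|+|\sum_{i\in Q\setminus\Cl(Q)}\sigma_i|\big)$. Then
\begin{equation}\label{M1}
2|\Cl(Q)|/|Q|-M_Q\le|\bs_Q|\le M_Q .
\end{equation}
Flipping $\Cl(Q)$ preserves the free law on $Q$. Together with (\ref{comp}), this gives, for admissible $P$,
\begin{equation}\label{M2}
P[M_Q>t]\le C|Q|^{4\beta}\,\mu^0_{|Q|}[\,|\bs|>t\,] .
\end{equation}

\subsection{A first polynomial bound}

\begin{lemma}\label{coarse}
For every $\eta\in(0,m)$ there are $\beta_0\in(\beta_c,\beta)$ and $c,C$ such that, at every inverse temperature at least $\beta_0$,
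$$\phi_L\big[\,|\Cl(\La_L)|<(m-\eta)L\,\big]\le CL^{-c}.$$
\end{lemma}

\begin{proof}
We start with an isoperimetric bound. If $U$ is a subset of an interval $I$ and $n=\min(|U|,|I\setminus U|)\ge1$, then
\begin{equation}\label{iso}
J(U,I\setminus U)\ge\tfrac12\log n .
\end{equation}
Indeed, let $r\le n$ and slide a window of length $2r$ through $I$. Either some window contains exactly $r$ points of $U$, or the same one of the two sets has a strict majority in every window. In both cases at least $r^2$ pairs of $U\times(I\setminus U)$ are at distance less than $2r$. Hence $J(U,I\setminus U)\ge\sum_{r\le n}r^2\big(J(2r-1)-J(2r+1)\big)\ge\sum_{r\le n}\frac1{2r}$.

Choose $\eps\in(0,m/2)$ with $(m-\eta/2)^2\le m^2-6\eps$. By continuity, choose $\beta_c<\beta_1<\beta_0<\beta$ with $m(\beta_1)>m-\eps$. Let $\lambda>0$ be small and $T=\lambda A_L$. For $s\in[\beta_1,\beta_0]$, consider on $\La_L$ the weights
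$$\exp\Big(s\sum_{i<j}J_{ij}\sigma_i\sigma_j+\beta_1\lambda(a+b)\cdot\sigma+T\bs^2\Big),\qquad
\exp\Big(s\sum_{i<j}J_{ij}\sigma_i\sigma_j-T\bs^2\Big).$$
We mark the second system by a prime. The partition functions satisfy $|\log(Z/Z')|\le(2\beta+2)T$. By the mean value theorem there is an $s$, depending on $L$, at which
\begin{equation}\label{energy}
\sum_{i<j}J_{ij}(G_{ij}-G'_{ij})\le C\lambda\log L ,
\end{equation}
with $C$ independent of $\lambda$. Every term is non-negative by (\ref{leb}).

By GKS and Lemma \ref{weak} at $\beta_1$, there is $R=R(\lambda)$ such that $G_{ij}\ge(m-\eps)^2$ for $i,j\in I=[R,L-R)$. For $x,i\in I$ put $u^x_i=G'_{xi}/G_{xi}$. Then (\ref{leb}) and (\ref{energy}) give, for every $x\in I$,
$$\int J\big(\{u^x>t\},\{u^x\le t\}\big)\,dt=\sum_{i<j\in I}J_{ij}|u_i^x-u_j^x|\le C'\lambda\log L .$$
Fix $\lambda$ with $C'\lambda<\eps/4$. By (\ref{iso}), the sets $\{u^x\ge1-\eps\}$ and $\{u^x\le1-2\eps\}$ cannot both have $\sqrt L$ elements or more.

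A pair $x,i\in I$ with $|x-i|\le2\sqrt L$ and $u_i^x<1-\eps$ contributes at least $c/L$ to (\ref{energy}). There are therefore $O(L\log L)$ such pairs. So for all but $O(\sqrt L\log L)$ sites $x$, the first set has at least $\sqrt L$ elements, and the second has fewer. For large $L$ we obtain
$$\langle\bs^2\rangle'\ge(1-2\eps)(m-\eps)^2-o(1)\ge m^2-5\eps .$$
At inverse temperature $s$, Jensen's inequality now gives $\mu_L^0[e^{-T\bs^2}]=1/\langle e^{T\bs^2}\rangle'\le e^{-T(m^2-5\eps)}$. Therefore
$$\mu_L^0[\,|\bs|\le m-\eta/2\,]\le e^{-\eps T}\le L^{-\eps\lambda}.$$

Suppose that all clusters have density less than $m-\eta$. At most $8/\eta^2$ of them have density above $\eta^2/8$. If their signs alternate in order of size, they contribute at most $m-\eta$ to $|\bs|$. By Chebyshev's inequality the others contribute at most $\eta/2$, with probability at least $1/2$. Thus $|\bs|\le m-\eta/2$ with conditional probability at least $c(\eta)$. This proves the bound at $s$, and (F1) concludes.
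\end{proof}

From now on $\nu_0=\nu_0^+$ denotes the half-line plus measure in zero field.

\begin{corollary}\label{conc}
Let $\eta<m/6$, and take $\beta_0$ from Lemma \ref{coarse}. Let $P$ be $\mu^+$, $\nu_0$ or a finite-volume plus measure, at an inverse temperature in $[\beta_0,\beta]$. Then, uniformly, $P[\,|\bs_I-m|>3\eta\,]\le C|I|^{-c}$ for all intervals $I$ in the volume.
\end{corollary}

\begin{proof}
The number $m_\ell$ increases with the inverse temperature. So Lemmas \ref{upper} and \ref{coarse}, with (F2), (\ref{M1}) and (\ref{M2}), give the bound with $|\bs_I|$ in place of $\bs_I$.

For $\mu^+$ and $\nu_0$, apply it to the intervals $I_j$ of length $2^j|I|$ having the same left endpoint as $I$, and to $I_{j+1}\setminus I_j$. Outside an event of probability $C|I|^{-c}$, all the $\bs_{I_j}$ have the same sign. Almost surely, they are eventually of one sign and bounded away from zero. This sign is deterministic by tail triviality, and it is positive because $P[\sigma_i]\ge0$. Finally, finite-volume plus measures dominate $\mu^+$.
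\end{proof}

\subsection{Convergence of the density to $m$}

The criterion (\ref{test}) tolerates only errors that are summable over dyadic scales. We therefore have to replace the fixed precision $\eta$ by a negative power of the length.

\begin{lemma}\label{rate}
There are $\beta_0<\beta$ and $\delta>0$ such that $m_\ell\le m+C\ell^{-\delta}$ for all $\ell$, and $m(s)\ge m-C(\beta-s)^\delta$ for all $s\in[\beta_0,\beta]$.
\end{lemma}

\begin{proof}
Let $\eta$ be small, take $\beta_0$ from Lemma \ref{coarse}, and work at $s\in[\beta_0,\beta]$. We first prove that the truncated correlations satisfy, uniformly in $s$,
\begin{equation}\label{trunc}
\mu^+[\sigma_0;\sigma_x]\le C(1+|x|)^{-\kappa}\qquad\text{for some }\kappa\in(0,\tfrac12].
\end{equation}

Let $\sigma,\sigma'$ be independent samples of the plus measure on $[-N,N]$, and let $\tau=(\sigma-\sigma')/2$. Given $\sigma+\sigma'$, the variable $\tau$ is a free zero-field Ising model on $\{\sigma\ne\sigma'\}$, with couplings $2J$. In its FK representation, let $K$ be the cluster of $0$, and let $K_x$ be the cluster of $0$ inside $[-x,x]$. Let $R=\max\{|i|:i\in K\}$. If $\tau_0=0$, put $K=K_x=\emptyset$ and $R=0$. The covariance of $\sigma_0$ and $\sigma_x$ is $2E[\tau_0\tau_x]\le2P[R\ge|x|]$. So it suffices to bound $E[R^\kappa]$ uniformly in $N$.

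Let $1\le x\le N$. For $S\subset[-x,x]$ put $\Phi_x(S)=4\beta J(S,[-x,x]^c)$. By the first part of (F3),
\begin{equation}\label{cut}
P[K_x=S,\ R>x]\le(e^{\Phi_x(S)}-1)\,P[K=S] .
\end{equation}
Call $S$ \emph{$x$-sparse} if, for every power of two $n\in[x^\eta,2x+1]$, it has at most $3\eta n$ points in each of the two intervals of length $n$ at the ends of $[-x,x]$. If $K_x$ has more points in such an interval $I$, then $|\bar\tau_I|>3\eta$ with conditional probability at least $1/2$. By Corollary \ref{conc}, $K_x$ is therefore $x$-sparse with probability at least $1-Cx^{-c\eta}$.

Suppose that $R\le x$ and that $K$ is $x$-sparse. Group the points $i\in K$ by the dyadic range $(n/2,n]$ containing $x+1-|i|$. Each group contributes at most $C$ to $\Phi_x(K)$, and at most $C\eta$ if $n\ge x^\eta$. Only values $n\ge d:=x+1-R$ occur, and $x^\eta/d\le((x+1)/d)^\eta$. Hence
$$\Phi_x(K)\le C_1+C_1\eta\log\frac{x+1}{x+1-R},$$
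where $C_1$ does not depend on $\eta$. Fix $\eta<m/6$ with $C_1\eta\le1/2$. For $x>2R$ we also have $\Phi_x(K)\le C(R+1)/x$. Multiply (\ref{cut}) by $x^{\kappa-1}$ and sum over $x$ and over $x$-sparse $S$. For $\kappa<\min(c\eta,1/2)$ this gives
$$\frac{E[R^\kappa]-1}{\kappa}\le\sum_{x=1}^Nx^{\kappa-1}P[R>x]\le C(\kappa)+C_2\,E[(R+1)^\kappa],$$
where $C_2$ does not depend on $\kappa$. Since $R\le N$, the expectations are finite. Choosing $\kappa<1/(2C_2)$ bounds them uniformly in $N$, which proves (\ref{trunc}).

By GKS, $m_\ell(s)$ is at most the average magnetization of $\La_\ell$ in a larger plus volume, with the additional field $a+b$ on $\La_\ell$. By GHS this is concave in the strength of that field. Letting the larger volume grow, we find
$$m_\ell(s)\le m(s)+\frac\beta\ell\sum_{i,j\in\La_\ell}(a_j+b_j)\,\mu^+[\sigma_i;\sigma_j]\le m(s)+C\ell^{-\kappa/2}.$$
At $s=\beta$ this is the first claim. Since $|\partial_sm_\ell(s)|\le C\ell$, we also have $m\le m_\ell(\beta)\le m(s)+C\ell^{-\kappa/2}+C\ell(\beta-s)$. Take $\ell=\lceil(\beta-s)^{-1/2}\rceil$.
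\end{proof}

Below, $\delta\in(0,1/2]$ is decreased finitely many times. Lemma \ref{upper} with $\ell=\lceil|I|^{1/8}\rceil$ and $t=|I|^{-1/16}$, together with Lemma \ref{rate} and (\ref{M2}), gives for every admissible $P$
\begin{equation}\label{thin}
P\big[M_I>m+|I|^{-\delta}\big]\le Ce^{-|I|^{2/3}} .
\end{equation}

Let $I\subset W\subset\La_L$ be intervals. Say that $I$ is \emph{crowded in $W$} if some family of at most $\sqrt{|I|}$ clusters of $W$ covers more than $(m+|I|^{-\delta})|I|$ sites of $I$. Given such edges, $\bs_I>m+|I|^{-\delta}$ with probability at least $2^{-\sqrt{|I|}-1}$. Thus
\begin{equation}\label{crowd}
\phi_L[I\text{ is crowded in }W]\le Ce^{-\sqrt{|I|}} .
\end{equation}
We will use the following consequence of the definition.
\begin{itemize}
\item[$(*)$] Let $I$ be long and not crowded in $W$. Two sets that are each connected in $W$, and each cover at least $0.9\,m|I|$ sites of $I$, must intersect.
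\end{itemize}
Call an interval $Q$ \emph{broken} if $|\Cl(Q)|<0.99\,m|Q|$. Call it \emph{perfect} if $|\Cl(Q)|\ge(m-|Q|^{-\delta})|Q|$, and \emph{imperfect} otherwise. A long broken interval is imperfect.

\begin{lemma}\label{fine}
If $\delta$ is small enough, $\phi_L[\La_L\text{ is imperfect}]\le CL^{-\delta}$ for all powers of two $L$.
\end{lemma}

\begin{proof}
Let $G^+$ and $G^0$ be the two-point functions on $\La_L$ with plus and free boundary conditions. The logarithm of the ratio of the partition functions lies in $[0,2\beta A_L]$. Its derivative in the inverse temperature is at least $\sum_{i<j}J_{ij}(G^+_{ij}-G^0_{ij})$, a sum of non-negative terms. So this sum is at most $CL^{1/4}\log L$ at some $s\in[\beta-L^{-1/4},\beta]$.

Partition $\La_L$ into intervals $B$ of length $r$, a power of two in $(\sqrt L/2,\sqrt L]$. We have $J_{ij}\ge r^{-2}$ inside each $B$, and $G^+_{ij}\ge m(s)^2$. By Lemma \ref{rate} and GKS we get, at inverse temperature $\beta$,
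\begin{equation}\label{second}
\frac rL\sum_B\mu_L^0[\bs_B^2]\ge m(s)^2-CL^{-1/4}\log L\ge m^2-CL^{-c}.
\end{equation}
Here $\mu_L^0[\bs_B^2]=\phi_L[\sum_Kw_K^2]$, where $K$ runs over the clusters of $\La_L$ and $w_K=|K\cap B|/r$. If $B$ is not crowded in $\La_L$, then
$$\sum_Kw_K^2\le r^{-1/2}+(m+r^{-\delta})\max_Kw_K .$$

By Lemma \ref{coarse} and (\ref{crowd}), with probability at least $1-CL^{-c}$ no dyadic interval between $B$ and $\La_L$ is broken, and neither these intervals nor their halves are crowded in $\La_L$. The largest cluster of each of them then has density at least $0.97\,m$ in both halves. By $(*)$ these largest clusters are nested, and $\max_Kw_K$ is attained by $\Cl(\La_L)$. So (\ref{second}) yields $\phi_L[\,|\Cl(\La_L)|/L\,]\ge m-CL^{-c}$.

Finally, $m+L^{-\delta}-|\Cl(\La_L)|/L\ge0$ unless $\La_L$ is crowded. Markov's inequality gives the claim with a smaller $\delta$.
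\end{proof}

\subsection{The cost of an interface}

Put $J''(n)=J(n-1)-2J(n)+J(n+1)$, so that $6n^{-4}\le J''(n)\le Cn^{-4}$ for $n\ge2$. If $u,v$ are bounded and $u$ has finite support, two summations by parts give
\begin{equation}\label{abel}
\sum_{i<x\le j}J_{ij}u_iv_j=\sum_{d,e\ge1}J''(d+e)\Big(\sum_{x-d\le i<x}u_i\Big)\Big(\sum_{x\le j<x+e}v_j\Big).
\end{equation}

\begin{proposition}\label{sharp}
For powers of two $L$, we have $p(L):=\phi_L[\La_L\text{ is broken}]\le CL^{1-\theta}$.
\end{proposition}

\begin{proof}
We follow the interface down the scales until a second defect appears near it. The scales above that point give the factor $L^{-\theta}$, and the second defect makes the sum over scales converge.

\smallskip\emph{Scales.} An \emph{$r$-block} is an interval of length $r$ whose left endpoint is a multiple of $r/2$. Fix a small $\gamma>0$, then a large $R_0$, and let $L>R_0$. Put $r_{-1}=r_0=L$, and let $r_{j+1}$ be the largest power of two not exceeding $r_j^{1-\gamma}$. Let $n$ be the first index with $r_n\le R_0$. The \emph{window} $W$ of an $r_j$-block $Q\subset\La_L$ consists of the sites of $\La_L$ within distance $r_{j-1}$ of $Q$. For $j<n$ and $r=r_{j+1}$, let $F_j(Q)$ be the event that one of the following occurs:
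\begin{enumerate}
\item[(i)] some interval of length at least $r/2$ is crowded in $W$;
\item[(ii)] more than one thousandth of the $r$-blocks in $Q$ are imperfect;
\item[(iii)] $W$ contains two disjoint $r$-blocks, one broken and the other imperfect.
\end{enumerate}
This event depends only on the edges inside $W$. By (\ref{crowd}), the probability of (i) decays faster than any power of $r$. So does that of (ii): if $Q$ contains $N\ge r^\gamma$ blocks, it is at most $2^N(Cr^{-\delta})^{N/2000}\le e^{-N}$, by (F2) and Lemma \ref{fine}. Put $q(r)=1+r^{\theta-1}p(r)$. Applying (F2) to (iii), we obtain
\begin{equation}\label{fail}
\phi_L[F_j(Q)]\le C\,(r_{j-1}/r_{j+1})^2\,r_{j+1}^{1-\theta-\delta}\,q(r_{j+1}).
\end{equation}

\smallskip\emph{Locating the interface.} Suppose that $F_j(Q)$ does not occur. By $(*)$, the largest clusters of two consecutive unbroken $r$-blocks in $W$ meet in their common half. If no $r$-block in $Q$ were broken, $Q$ would thus have a cluster of size at least $0.998(m-r^{-\delta})|Q|$, and would not be broken.

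Hence, if $\La_L$ is broken, there are broken blocks $\La_L=Q_0\supset Q_1\supset\dots\supset Q_k$, of lengths $r_0,\dots,r_k$, with two properties. The event $F_j(Q_j)$ does not occur for any $j<k$; and either $k=n$ or $F_k(Q_k)$ occurs. Let $W_j$ be the window of $Q_j$.

Assume $k\ge2$. For $j<k$, all $r_{j+1}$-blocks of $W_j$ disjoint from $Q_{j+1}$ are perfect. Let $U_j$ and $V_j$ be the unions of the largest clusters of those on the left and on the right of $Q_{j+1}$. Each of these sets is connected. Since $\La_L$ is broken, $U_0$ and $V_0$ are not connected to each other. For the same reason $Q_1$ is at distance at least $L/1000$ from both ends of $\La_L$.

For $1\le j<k$, both $U_{j-1}$ and $U_j$ cover at least $0.99\,mr_j$ sites of the $r_j$-block adjacent to $Q_j$ on its left. They intersect, by $(*)$ in $W_{j-1}$. So all the $U_j$ lie in one cluster of the part of $\La_L$ to the left of $Q_k$. Let $U$ be this cluster with the sites of $W_k$ removed. Define $V$ in the same way on the right. No edge between $U$ and $V$ is open.

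\smallskip\emph{The energy.} Let $x$ be the left endpoint of $Q_k$, and let $R=r_{k-1}$. Suppose that $d\le L/1000$ and $r_j\le d\le r_{j-1}$, with $1\le j<k$. Then $[x-d,x)\subset W_j$, and this interval is tiled by blocks contributing to $U_j$, apart from at most $3r_{j+1}$ sites. For small $\gamma$, we have $3r_{j+1}+r_{j+1}^{-\delta}d\le Cd^{1-\gamma}$. The same argument applies on the right. Therefore, for all $d\le L/1000$,
\begin{equation}\label{dense}
\min\big(|U\cap[x-d,x)|,\ |V\cap[x,x+d)|\big)\ge md-Cd^{1-\gamma}-2R .
\end{equation}
Insert this in (\ref{abel}), keeping the terms with $R\le d+e=l\le L/1000$. Since $\sum_{d+e=l}de=(l^3-l)/6$,
$$J(U,V)\ge\sum_{R\le l\le L/1000}\Big(\frac{m^2}l-\frac C{l^{1+\gamma}}-\frac{CR}{l^2}\Big)\ge m^2\log\frac LR-C .$$

Now fix $k$ and $Q_k$. Condition on all edges except those joining the two components of $\La_L\setminus W_k$. This determines $F_k(Q_k)$ and the clusters of the two sides of $Q_k$. Boundedly many pairs of these clusters can satisfy (\ref{dense}), since each member has at least $cL$ sites. By (F3), the conditional probability that some such pair $U,V$ is joined by no open edge is at most $C(r_{k-1}/L)^\theta$. For $k\le1$ we have $r_{k-1}=L$, so this factor may be inserted as well.

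\smallskip\emph{Summation.} There are at most $2L/r_k$ choices of $Q_k$, and $r_{n-1}$ is bounded. With (\ref{fail}) we get
$$q(L)\le C+C\sum_{k<n}\Big(\frac{r_{k-1}}{r_{k+1}}\Big)^{\theta+2}r_{k+1}^{-\delta}\,q(r_{k+1})\le C+C\sum_{r<L}r^{-\delta/2}q(r),$$
if $\gamma$ was chosen small enough. The last sum is over powers of two. By induction, $q(L)\le C\prod_r(1+Cr^{-\delta/2})<\infty$.
\end{proof}

\section{Entropic repulsion and the wetting transition}

\subsection{The case $\alpha=2$}

\begin{proposition}\label{wet2}
Let $\alpha=2$. Let $h$ be a field on $\N$ with $|h_i|\le a_i$ and $|h_i-h_{i+1}|\le J(i+1)$, and put $H_x=\sum_{i<x}h_i$. Then
$$\nu_h^+\ne\nu_h^-\quad\Longleftrightarrow\quad\sum_{x\ge1}x^{-\theta}e^{2\beta m|H_x|}<\infty .$$
\end{proposition}

We compare with the zero-field measure $\nu_0$, through the variables
$$X_x=\sum_{i<x}h_i(\sigma_i-m).$$
Let $B_k=[2^k,2^{k+1})$ and $Q_k=[2^k,5\cdot2^k)$. Thus $Q_k$ contains $B_k\cup B_{k+1}$ and is disjoint from $Q_{k+3}$. On each $Q_k$, the sum $H_x$ varies by a bounded amount. Let $s_k$ be the sign of $\bs_{B_k}$, with $+1$ for a zero average, and let
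$$e_k=2^{-k}\max_{I\subset B_k}\Big|\sum_{i\in I}(\sigma_i-s_km)\Big|\le2,\qquad\mathcal E=\sum_ke_k ,$$
where $I$ runs over intervals. By summation by parts, for every such $I$,
\begin{equation}\label{field}
\Big|\sum_{i\in I}h_i(\sigma_i-s_km)\Big|\le Ce_k .
\end{equation}

Let $\Gamma_k$ be the event that $M_I\le m+|I|^{-\delta}$ for all intervals $I\subset Q_k$ with $|I|\ge2^{k/2}$. By (\ref{thin}), it fails with probability at most $C\exp(-2^{k/4})$ under any admissible measure. On $\Gamma_k$,
\begin{equation}\label{cap}
\Big|\sum_{i\in I}\sigma_i\Big|\le m|I|+C2^{(1-\delta)k}\qquad\text{for all intervals }I\subset Q_k .
\end{equation}
Combining this with (\ref{M1}), we see that on $\Gamma_k$, for large $k$,
\begin{equation}\label{good}
Q_k\text{ not broken}\ \Rightarrow\ s_k=s_{k+1},\qquad\quad Q_k\text{ perfect}\ \Rightarrow\ e_k\le C2^{-\delta k}.
\end{equation}

Under $\nu_0$, Corollary \ref{conc}, Lemma \ref{fine} and the Borel--Cantelli lemma show that, almost surely, $s_k=+1$ and $e_k\le C2^{-\delta k}$ for all large $k$. Hence $X_x$ converges almost surely to a finite limit $X$. Moreover,
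\begin{equation}\label{expmom}
\nu_0[e^{t\mathcal E}]<\infty\qquad\text{for all }t .
\end{equation}
Indeed, $\mathcal E\le C+2\#\{k:Q_k\text{ imperfect}\}+2\#\{k:\Gamma_k\text{ fails}\}$. The second count has doubly exponential tails. The first, restricted to a residue class modulo $3$, has all exponential moments by (F2) and Lemma \ref{fine}. H\"older's inequality gives (\ref{expmom}).

\begin{lemma}\label{finite}
If $\sum_xx^{-\theta}e^{2\beta m|H_x|}<\infty$, then $\nu_0[e^{\beta X}]<\infty$.
\end{lemma}

\begin{proof}
Choose a large $k_0$ such that $\Gamma=\bigcap_{k\ge k_0}\Gamma_k$ has probability at least $1/2$ under every admissible measure on $\N$. The tilt of $\nu_0$ by $e^{\beta X_{2^N}}$ is admissible. Hence
$$\nu_0[e^{\beta X_{2^N}}]\le2\,\nu_0[e^{\beta X_{2^N}}\mathbf 1_\Gamma].$$
Write $H^N_k=H_{\min(2^k,2^N)}$. By (\ref{field}), (\ref{good}) and telescoping, almost surely on $\Gamma$,
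$$X_{2^N}\le C+C\,\#\{k\ge k_0:Q_k\text{ imperfect}\}+m\sum_{k\ge k_0}(s_k-s_{k+1})H^N_{k+1}.$$
Only broken $Q_k$ contribute to the last sum.

Going upwards from $k_0$, select greedily a set $K$ of broken indices at mutual distance at least $3$. Every broken index $\ge k_0$ then lies in one of the triples $\{k,k+1,k+2\}$, $k\in K$. Such a triple contributes at most $2m|H_k^N|+C$. Add to $K$ a set $K'$ so as to obtain a maximal family of imperfect indices $\ge k_0$ at mutual distance at least $3$. There are then at most $5|K\cup K'|$ such imperfect indices, so
$$X_{2^N}\le C+C|K\cup K'|+2m\sum_{k\in K}|H_k^N| .$$
The intervals $Q_k$, $k\in K\cup K'$, are disjoint. Sum over the possible $K,K'$, using (F2), Lemma \ref{fine} and Proposition \ref{sharp}:
$$\nu_0[e^{\beta X_{2^N}}]\le C\prod_k\Big(1+C2^{(1-\theta)k}e^{2\beta m|H_k^N|}+C2^{-\delta k}\Big).$$
The hypothesis says that $\sum_k2^{(1-\theta)k}e^{2\beta m|H_{2^k}|}<\infty$, and it forces $\theta>1$. So the product is bounded in $N$. Fatou's lemma concludes.
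\end{proof}

\begin{lemma}\label{infinite}
There is $c=c(h)>0$ such that $\nu_0[e^{\beta X}]\ge c\sum_{x\ge1}x^{-\theta}e^{-2\beta mH_x}$.
\end{lemma}

\begin{proof}
Let $R_x$ be the event that the spins have a positive sum on every interval $[x,y)$ with $y>x$, and on every interval $[y,x)$ with $0\le y<x$. We claim that $\nu_0[R_x]\ge c_0>0$, uniformly in $x$.

Fix $l$ with $2^{-l}<m/4$. An interval as above, with length in $[2^j,2^{j+1})$, consists of fewer than $2^{l+1}$ intervals of length $2^{j-l}$, laid out from $x$, and a shorter remainder. Its sum is positive if all these pieces have average at least $m/2$. By Corollary \ref{conc}, there is therefore an $n$, independent of $x$, such that all the sums of length at least $n$ are positive with probability at least $1/2$. By FKG we may also require the spins in $[x-n,x+n)\cap\N$ to be plus, at a cost $4^{-n}$. This proves the claim.

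Let $W_x=\sum_{0\le i<x\le j}J_{ij}\sigma_i\sigma_j$. By (\ref{thin}), if $M$ is large, then with probability at least $1-c_0/4$ each interval $I$ in the definition of $R_x$ satisfies $|\sum_I\sigma_i|\le m|I|+M|I|^{1-\delta}$. In that case (\ref{abel}) gives $W_x\le m^2A_x+C\le m^2\log x+C'$. Also $\sup_y|X_y|\le C$ with probability at least $1-c_0/4$, for large $C$.

Let $T_x$ flip the spins of $[0,x)$. The events $T_xR_x$ are disjoint, since on $T_xR_x$ the partial sums of the spins have their unique minimum at $x$. Furthermore $X\circ T_x=X-2X_x-2mH_x$. The Gibbs property now yields
$$\nu_0[e^{\beta X}]\ge\sum_{x\ge1}\nu_0\big[e^{\beta X\circ T_x-2\beta W_x}\mathbf 1_{R_x}\big]\ge c\sum_{x\ge1}x^{-\theta}e^{-2\beta mH_x},$$
as claimed.
\end{proof}

With $h=0$, Lemma \ref{infinite} shows that $\theta>1$. This also follows from \cite{ACCN}.

\begin{lemma}\label{runs}
There is $n_0$ such that, under any admissible measure on $\N$, the following holds almost surely for all large $k$. The interval $B_k$ splits into at most $n_0$ intervals $I$, called \emph{runs}, each having a sign $s$ with
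$$\Big|\sum_{i\in I}(\sigma_i-sm)\Big|\le C2^{(1-\delta/4)k}.$$
\end{lemma}

\begin{proof}
Let $r=2^{\lceil(1-\delta/4)k\rceil}$. There are at most $C2^{\delta k/4}$ $r$-blocks in $B_k$. If $2n$ of them are imperfect, then $n$ disjoint ones are. By (\ref{comp}), (F2) and Lemma \ref{fine}, this has probability at most $C2^{4\beta k}(C2^{-\delta k/2})^n$, which is summable for a fixed large $n$. On $\Gamma_k$, the two halves of a perfect block have averages within $Cr^{-\delta}$ of the same value $\pm m$. Cut $B_k$ at the midpoints of the imperfect blocks. Each piece is a chain of perfect blocks or has length $r/2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{wet2}]
Suppose that the series converges. By Lemma \ref{finite}, the measure $e^{\beta X}\nu_0$ can be normalized. It is then a Gibbs measure for the field $h$, because $X-X_x$ is $\F_{\ge x}$-measurable. Under it, $\bs_{B_k}\to m$ almost surely. The same construction for $-h$, followed by a global flip, gives a Gibbs measure for $h$ with $\bs_{B_k}\to-m$. Hence $\nu_h^+\ne\nu_h^-$.

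Suppose now that the series diverges. Replacing $h$ by $-h$ if necessary, Lemma \ref{infinite} gives $\nu_0[e^{\beta X}]=\infty$. We assume $\nu_h^+\ne\nu_h^-$ and derive a contradiction.

Let $\gamma_x(\cdot|\sigma)$ be the Gibbs kernel of $[0,x)$ in the field $h$. By (\ref{comp}), two such kernels differ by a factor at most $e^{2\beta d_x(\sigma,\sigma')}$, where
$$d_x(\sigma,\sigma')=\sum_{0\le i<x\le j}J_{ij}|\sigma_j-\sigma'_j| .$$
Call an interval $I\subset B_k$ \emph{long} if $|I|\ge2^k/(4n_0)$. If $\sigma$ and $\sigma'$ differ at $O(2^{(1-\delta/4)k})$ sites of a long interval $I$, then $d_x(\sigma,\sigma')\le C$ for some $x\in I$. To see this, average over $x$ in the left half of $I$. The sites $j$ beyond $I$ contribute $O(1)$, and those in $I$ contribute $O(k2^{-\delta k/4})$ on average.

Couple $\sigma^\pm\sim\nu_h^\pm$, $\sigma^0\sim\nu_0$ and $\hat\sigma\sim\nu_a^+$ so that $\sigma^-\le\sigma^+\le\hat\sigma$ and $\sigma^0\le\hat\sigma$. Almost surely, all four satisfy (\ref{cap}) for large $k$.

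On a minus run of $\sigma^+$, the configurations $\sigma^+$ and $\sigma^-$ therefore differ at $O(2^{(1-\delta/4)k})$ sites. Suppose that, with positive probability, $\sigma^+$ had long minus runs for infinitely many $k$. Then $\liminf_xd_x(\sigma^+,\sigma^-)\le C$ on that event. As $\gamma_x(\cdot|\sigma^\pm)\to\nu_h^\pm$ almost surely, we would get $\nu_h^+\le e^{2\beta C}\nu_h^-$, contradicting mutual singularity.

So, for large $k$, the minus runs of $\sigma^+$ fill at most a quarter of $B_k$. In particular $s_k(\sigma^+)=+1$, and $B_k$ contains a long plus run. On that run, both $\sigma^+$ and $\sigma^0$ differ from $\hat\sigma$ at $O(2^{(1-\delta/4)k})$ sites. Hence, almost surely,
\begin{equation}\label{close}
\liminf_xd_x(\sigma^+,\sigma^0)<\infty .
\end{equation}

Choose $k_1$ such that $E=\{s_k=+1\text{ for all }k\ge k_1\}$ has $\nu_h^+[E]>0$. Let $E_x\supset E$ impose this condition only for $B_k\subset[0,x)$. Then $\liminf_x\gamma_x(E_x|\sigma^+)\ge\nu_h^+[E]>0$ almost surely. On the other hand,
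$$\gamma_x(E_x|\sigma^0)=\frac{\nu_0[e^{\beta X_x}\mathbf 1_{E_x}|\F_{\ge x}](\sigma^0)}{\nu_0[e^{\beta X_x}|\F_{\ge x}](\sigma^0)} .$$
On $E_x$ we have $X_x\le C+C\mathcal E$, by (\ref{field}). So the numerator is almost surely bounded, by (\ref{expmom}) and backward martingale convergence. The lower limit of the denominator is at least $\nu_0[\inf_{y\ge n}e^{\beta X_y}]$ for every $n$, and these numbers increase to $\nu_0[e^{\beta X}]=\infty$. Thus $\gamma_x(E_x|\sigma^0)\to0$ almost surely. This contradicts (\ref{close}).
\end{proof}

\subsection{The case $1<\alpha<2$}

Here estimates up to errors $o(A_L)$ in the energy suffice. The next lemma says that a negative wall of strength at most $m$ is completely wetted by the plus phase when it faces a stronger positive wall.

\begin{lemma}\label{walls}
Let $1<\alpha<2$ and $0\le q<p\le1$, with $q\le m$. Let $f=pa-qb$ or $f=pb-qa$. For every $\eps>0$ there is $c>0$ such that $\mu_L^f[\bs<m-\eps]\le e^{-cA_L}$ for large $L$.
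\end{lemma}

\begin{proof}
By reflection we may take $f=pa-qb$. Call $u,v\in[-1,1]^{\La_L}$ \emph{$\kappa$-close} if their sums over each interval differ by at most $\kappa L$. Summation by parts then gives, for large $L$,
\begin{equation}\label{cont}
|a\cdot(u-v)|,\ |b\cdot(u-v)|\le2A_{\lceil\kappa L\rceil}\le C\kappa^{2-\alpha}A_L .
\end{equation}
Call $\sigma$ \emph{flat} if it is $\kappa$-close to the constant $m$. Call it \emph{tame} if it is $\kappa$-close to some $u\in[-m,m]^{\La_L}$. If the partial sums of $\sigma$ satisfy $|S_x-S_y|\le m|x-y|+\kappa L$ for all $x,y$, then $\sigma$ is tame: take for $u$ the increments of $x\mapsto\min_y(S_y+m|x-y|)$. By Lemma \ref{upper}, tameness therefore fails with probability at most $e^{-cL}$ for large $L$. This holds under any admissible measure, and under a product of the free measures of a fixed number of consecutive intervals.

\smallskip\emph{Step 1.} Let $0<\lambda\le1$. Under $\mu_L^{\lambda(a+b)}$, Lemmas \ref{upper} and \ref{weak} show that $\bs\to m$ in probability, and then that $\sigma$ is flat with probability tending to one. Since $\lambda$ is arbitrary, (\ref{comp}) gives, for every $\kappa$,
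\begin{equation}\label{flat}
\mu_L^0[\sigma\text{ is flat}]\ge e^{-o(A_L)} .
\end{equation}

\smallskip\emph{Step 2.} We show that
\begin{equation}\label{neutral}
\mu_L^0\big[e^{\beta m(a-b)\cdot\sigma}\big]\le e^{o(A_L)} .
\end{equation}
Cut $\La_L$ into $n$ nearly equal intervals, of length at most $\ell=\lceil L/n\rceil$. Let $\pi$ be the product of their free measures. Let $W(u)$ be the sum of $J_{ij}u_iu_j$ over pairs in different intervals. The left side of (\ref{neutral}) equals
$$\pi\big[e^{\beta W(\sigma)+\beta m(a-b)\cdot\sigma}\big]\big/\pi\big[e^{\beta W(\sigma)}\big].$$
Summation by parts at each cut gives $|W(u)-W(v)|\le4nA_{\lceil\kappa L\rceil}$ for $\kappa$-close $u,v$. By (\ref{flat}) in each interval, the denominator is at least $\exp(\beta W(m)-Cn\kappa^{2-\alpha}A_L-o(A_L))$.

If $|u_i|,|u_j|\le m$, then $m^2-u_iu_j\ge m|u_i-u_j|$. Thus, for $u\in[-m,m]^{\La_L}$,
$$W(m)-W(u)\ge m\sum_{j-i\ge\ell}J_{ij}(u_i-u_j)\ge m(a-b)\cdot u-2A_\ell .$$
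The last inequality holds because the coefficient of $u_i$ in the sum is $a_{\max(i,\ell-1)}-a_{\max(L-1-i,\ell-1)}$. So tame configurations contribute at most $\exp(\beta W(m)+2\beta A_\ell+Cn\kappa^{2-\alpha}A_L)$ to the numerator. The others contribute at most $e^{-cL+CnA_L}$, which tends to zero. Let $L\to\infty$, then $\kappa\to0$, then $n\to\infty$. As $A_\ell\le Cn^{\alpha-2}A_L$, this proves (\ref{neutral}).

\smallskip\emph{Step 3.} Write $f=q(a-b)+ta$ with $t=p-q>0$. By (\ref{flat}) and (\ref{cont}), $\mu_L^0[e^{\beta f\cdot\sigma}]\ge e^{\beta tmA_L-o(A_L)}$. By Jensen's inequality, (\ref{neutral}) also holds with $q$ in place of $m$. For every $\eta>0$ it follows that
$$\mu_L^f[\,a\cdot\sigma\le(m-\eta)A_L\,]\le e^{-\beta t\eta A_L+o(A_L)} .$$
Suppose that $a\cdot\sigma>(m-\eta)A_L$ and that $\sigma$ is $\kappa$-close to $u\in[-m,m]^{\La_L}$. Then $a\cdot(m-u)\le(\eta+C\kappa^{2-\alpha})A_L$. Since $a_i\ge cA_L/L$ on $\La_L$, we get $\bs\ge m-C(\eta+\kappa^{2-\alpha})$. Choose $\eta$ and $\kappa$ small.
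\end{proof}

\begin{proposition}\label{wet1}
Let $1<\alpha<2$.
\begin{enumerate}
\item[(a)] For each $\rho\in[0,m)$ there are numbers $\rho\le r_0\le r_1\le\dots<m$, with $r_i\to m$, such that $\nu_h^+\ne\nu_h^-$ whenever $|h_i|\le r_ia_i$ for all $i$.
\item[(b)] If $\rho a\le h\le a$ with $\rho>m$, then $\nu_h^+=\nu_h^-$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Choose $\rho=q_1<q_2<\dots$ tending to $m$. By Lemma \ref{walls} there are $1\le N_1<N_2<\dots$ with
$$\sum_{x\ge N_k}\mu_x^{q_{k+1}b-q_ka}[\bs<q_{k+1}]\le2^{-k-1}.$$
Put $k(x)=k$ for $N_k\le x<N_{k+1}$ and $k(x)=1$ for $x<N_1$. Let $r_i=q_{k(i)}$. Call a site $x$ \emph{regular} if $\bs_{[x,y)}\ge q_{k(x)+1}$ for all $y>x$. This event belongs to $\F_{\ge x}$.

Suppose that $x\ge1$ is regular, and write $k=k(x)$. By summation by parts, the conditional field on $[0,x)$ is at least $q_{k+1}b-q_ka$. If moreover $\bs_{[0,x)}\ge q_{k+1}$, then the first minimizer of $z\mapsto\sum_{i<z}(\sigma_i-q_{k+1})$ on $[0,x]$ is a regular site smaller than $x$.

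Under $\mu_L^{h+b}$, completed by plus spins on $[L,\infty)$, the site $L$ is regular. By FKG and the choice of $N_k$, the smallest regular site is below $N_1$ with probability at least $1/2$. This event is closed, so the bound passes to $\nu_h^+$. By tail triviality, $\liminf_L\bs_{\La_L}>0$ almost surely under $\nu_h^+$. Applied to $-h$, the same argument gives $\limsup_L\bs_{\La_L}<0$ under $\nu_h^-$.

(b) Work under $\nu_h^-$, and fix a small $\kappa>0$. By Lemma \ref{upper}, outside an event of probability $Ce^{-cL}$,
$$\sum_{L\le j<L+n}\sigma_j\ge-(m+\kappa)n-\kappa L\qquad\text{for all }n .$$
The conditional field on $\La_L$ is then at least $\rho a-mb-v$, for a vector $v$ with $\|v\|_1\le\kappa A_L+A_{\lceil\kappa L\rceil}$. For small $\kappa$, FKG, (\ref{comp}) and Lemma \ref{walls} show that $\nu_h^-[\bs_{\La_L}<m/2]$ is summable in $L$.

So $\sum_{i<z}(\sigma_i-m/4)\to\infty$ almost surely. There are thus infinitely many $x$ with $\bs_{[x,y)}\ge m/4$ for all $y>x$. At these sites,
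$$\nu_h^-[\sigma_0|\F_{\ge x}]\ge\mu_x^{h+(m/4)b}[\sigma_0].$$
The left side tends to $\nu_h^-[\sigma_0]$. The right side tends to $\nu_h^+[\sigma_0]$, by Lemma \ref{weak}. Hence the two measures coincide.
\end{proof}

\section{The set of discontinuities: proofs}

\begin{proof}[Proof of Lemma \ref{key}]
By the DLR equations and FKG, $g^-\le g_\mu\le g^+$ almost surely. Both $g^\pm$ are increasing in $\omega$. As monotone limits of continuous functions, $g^+$ is upper semicontinuous and $g^-$ is lower semicontinuous. So the oscillation is at most $g^+(\omega)-g^-(\omega)$.

Next we show that $g^+=g^-$ at the all-plus past. Let $u_n^\pm=\mu_n^{a\pm b}[\sigma_0=+1]$, so that $u_n^\pm\to g^\pm(+)$. Revealing the spins from the left shows that $u_1^\pm\cdots u_n^\pm$ is the $\mu_n^{a\pm b}$-probability that all spins are plus. By (\ref{comp}), the two products differ by a factor at most $e^{4\beta A_n}=e^{o(n)}$. Taking $n$-th roots gives $g^+(+)=g^-(+)$.

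Let $\omega^n$ agree with $\omega$ on $[-n,-1]$ and be plus elsewhere. Its field differs from $a$ by a summable sequence. Hence $g^-(\omega^n)=g^+(\omega^n)\ge g^+(\omega)$. By lower semicontinuity, for each $\eps>0$ we have $g_\mu\ge g^+(\omega)-\eps$ almost surely on all small enough cylinders around $\omega^n$. Cylinders have positive measure. So the essential supremum of $g_\mu$ on every neighborhood of $\omega$ is at least $g^+(\omega)$. Symmetrically, the essential infimum is at most $g^-(\omega)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We use Lemma \ref{key} throughout.

(a) The field $h(\omega)$ satisfies the hypotheses of Proposition \ref{wet2}. Uniformly in $x$, we have $\sum_{i<x}J(i+k)=\frac1k-\frac1{k+x}+O(k^{-2})$. Therefore $H_x=\sum_{k\le x}\omega_{-k}/k+O(1)$, and the series of that proposition converges if and only if (\ref{test}) holds.

(b) If $\limsup|\rho_n(\omega)|<\rho<m$, summation by parts gives $|h_i(\omega)|\le\rho a_i+CJ(i+1)$. After a summable change of the field, Proposition \ref{wet1}(a) applies. If $\liminf|\rho_n(\omega)|>\rho>m$, then $\rho_n(\omega)$ eventually has a constant sign, say positive. Thus $\rho a_i-CJ(i+1)\le h_i(\omega)\le a_i$, and Proposition \ref{wet1}(b) applies in the same way.
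\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For $\alpha=2$, the inequality $\rho_c>0$ is the inequality $\theta>1$ noted after Lemma \ref{infinite}. If $\omega$ has density $\rho$, the terms of (\ref{test}) are $n^{-2\beta m(m-|\rho|)+o(1)}$. Together with Theorem \ref{main}(b), this settles $|\rho|\ne\rho_c$.

It remains to give examples of density $\rho_c$. Given numbers $t_n\in[-1,1]$, choose the spins of a past $\omega(t)$ one at a time so that $|\sum_{k\le n}(\omega_{-k}-t_k)|\le1$ for all $n$. Then $h_i(\omega(t))=\sum_nJ(i+n)t_n+O(J(i+1))$.

For $\alpha=2$, take $t_n=\rho_c-\kappa/\log n$ for large $n$. The terms of (\ref{test}) are of order $n^{-1}(\log n)^{-2\beta m\kappa}$. So $\omega(t)\in\D$ if and only if $2\beta m\kappa>1$.

For $\alpha<2$, take the numbers $r_i$ of Proposition \ref{wet1}(a) with $\rho=m/2$. Choose $0=n_{-1}<n_0<n_1<\dots$ with $a_{i+n_i}\le(m-r_i)a_i$, and put $t_n=2r_i-m$ for $n_{i-1}<n\le n_i$. Then $t_n\uparrow m$ and $0\le\sum_nJ(i+n)t_n\le r_ia_i$. So $\omega(t)$ has density $m$ and lies in $\D$.

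For a point of continuity, put $t_n=m+(1-m)/k$ for $l_{k-1}<n\le l_k$, with $l_0=0$ and $l_k$ chosen inductively as follows. If the $k$-th value were kept forever, the resulting past would lie outside $\D$, by Theorem \ref{main}(b). By upper semicontinuity, we can choose $l_k>l_{k-1}$ so that $g^+-g^-\le1/k$ on the cylinder of length $l_k$ around that past. The final past has density $m$ and lies in all these cylinders, so it is not in $\D$.
\end{proof}

\section{Final remarks and open questions}

For the inverse-square chain, the set of one-sided discontinuities is now known at every $\beta>\beta_c$. It depends on $J(1)$ only through $m$. Our estimates lower the inverse temperature slightly, so they do not cover $\beta=\beta_c$.

For $\alpha<2$ we have not classified all pasts. We do not expect a single-interface series to be exact there. When the density of the past oscillates from scale to scale, droplets away from the wall can compete with the wetting layer at the leading order of the energy. We also leave open the case of a periodic past whose density is exactly $m$, which we expect to be a point of continuity.

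Finally, the series (\ref{test}) has natural analogues for inverse-square Potts chains. The Lee--Yang, GHS and Lebowitz results used here are not available for those models, so another argument would be needed.

\end{document}
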